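# Shape fluctuations of many-faceted cells in Poisson hyperplane mosaics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A version of D. G. Kendall's problem asks for the shape of a cell with many facets in a stationary, isotropic Poisson hyperplane tessellation of $\mathbb R^d$. We determine, up to a power of $\log n$, how far the zero cell and the typical cell are from a ball when they have $n$ facets. The deviation is of order $n^{-1/2}$ for $d\le5$ and of order $n^{-2/(d-1)}$ for $d\ge5$. The upper bound comes with an exponential deviation inequality. Corresponding results follow for cells of large mean width and for typical $k$-faces.

## 1. Introduction

D. G. Kendall conjectured that the zero cell of a stationary, isotropic Poisson line tessellation is nearly circular when its area is large. Kovalenko [12] proved this. Hug, Reitzner and Schneider [9] treated all dimensions and directional distributions, and Hug and Schneider passed to general size functionals [10] and to lower-dimensional faces [11]. In these results the shape is selected by an isoperimetric inequality, which compares the size of a convex body with the measure of the hyperplanes hitting it.

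This principle gives nothing if the cell is required to have many facets or, in the isotropic case, large mean width. The shape is then decided by entropy. Miles [17] argued heuristically that a planar cell with many sides is circular, and a formal expansion of Hilhorst and Calka [8] predicts relative fluctuations of order $n^{-1/2}$ for $n$ sides. Rigorous planar results for the related model of points in convex position are in [1, 2]. In higher dimensions, Hilhorst's heuristic theory for Voronoi cells [7] takes the spherical shape as an assumption. The strongest published result on the shape seems to be that of Bonnet, Calka and Reitzner [3]. They show that, for $1\le i<j\le\lceil(d-1)/2\rceil$, the ratio $V_j^{1/j}/V_i^{1/i}$ of intrinsic volumes of a typical cell with many facets stays away from zero with high probability.

Here we find the exponent of the deviation from a ball in every dimension (Theorems 2.1 and 2.2). The dimension five turns out to be critical. Below it, long waves of amplitude about $n^{-1/2}$ dominate. From dimension five on, the random cell approximates a ball as well as any polytope with $n$ facets can, up to a logarithmic factor. We also bound the individual waves and describe the facets (Theorem 2.3).

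The proof rests on the observation that linear statistics of the support function become log-concave when a little noise is added. A local deformation of the cell shows that the negative logarithm of their density is strongly convex wherever the cell is not too degenerate. For this we use the $L^2$ method of [4, 6]. The idea that convexity with positive probability can replace uniform convexity for log-concave measures appears in Magazinov and Peled [14]. Log-concavity was applied to random concave functions on a lattice by Narayanan [18].

## 2. Preliminaries and main results

We use [20] for stochastic geometry and [19] for convex geometry. Let $d\ge2$ and $m=d-1$. We write $\mathbb B$ for the unit ball, $\mathbb S$ for the unit sphere, $\sigma$ for the uniform probability measure on $\mathbb S$, and $S(x,r)=\{u\in\mathbb S:|u-x|\le r\}$. A convex body $K$ has support function $h=h_K$ and volume $V(K)$, and
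$$\Phi(K)=\int h_K\,d\sigma$$
is half its mean width. The number of facets of a polytope is $f(K)$. As in [11], the deviation from a ball is measured by
$$\vartheta(K)=\log\min\{R/r:\ r\mathbb B\subset K+z\subset R\mathbb B\text{ for some }z\}.$$
All constants depend only on $d$, and $c,C>0$ may change from line to line.

A pair $(u,t)\in\mathbb S\times(0,\infty)$ represents the hyperplane $\langle\cdot,u\rangle=t$. Let $X$ be the Poisson process with intensity measure $\gamma\,\sigma(du)\,dt$, and let $Z_0$ and $Z$ be its zero cell and typical cell. The symbol $Z_*$ stands for either of them. By the Mecke formula, the law of $Z_0$ on polytopes $K$ with $n$ facets $(u_i,t_i)$ is
$$\frac{\gamma^n}{n!}\,e^{-\gamma\Phi(K)}\prod_{i=1}^n\sigma(du_i)\,dt_i.\tag{2.1}$$
Given $Z_0=K$, the other hyperplanes form a Poisson process with the original intensity on $\{t>h_K(u)\}$. Given $Z_0$ up to translation, the origin is uniformly distributed in it. For translation invariant $g\ge0$,
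$$\mathbf Eg(Z)=\mathbf E[g(Z_0)/V(Z_0)]\,\big/\,\mathbf E[1/V(Z_0)].\tag{2.2}$$

Homogeneity in (2.1) gives the *complementary theorem*: given $f(Z_*)=n$, the variable $\gamma\Phi(Z_*)$ is independent of $Z_*/\Phi(Z_*)$ and has a gamma distribution, with parameter $n$ for $Z_0$ and $n-d$ for $Z$.

We also need
$$c^nn^{-2n/m}\le\mathbf P\{f(Z_*)=n\}\le C^nn^{-2n/m},\qquad n\ge d+1.\tag{2.3}$$
For $Z$ this is [3], Theorems 1.1 and 1.2. The upper bound for $Z_0$ follows from (2.2), the complementary theorem and $V\le C\Phi^d$. For the lower bound, let $r=cn^{-1/m}$ and take $n$ unit vectors $x_i$ at mutual distances at least $4r$, among them the vertices of a regular simplex. Any choice of $u_i\in S(x_i,r)$ and $\gamma t_i\in[n,n(1+r^2)]$ gives a polytope with $n$ facets and $\gamma\Phi\le Cn$. Now use (2.1).

Put
$$\varepsilon_n=\begin{cases}n^{-1/2},&d\le5,\\ n^{-2/(d-1)},&d\ge5.\end{cases}$$

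**Theorem 2.1.** *Let $Z_*$ be the zero cell or the typical cell of a stationary, isotropic Poisson hyperplane tessellation of $\mathbb R^d$. There are constants $c_1,c_2>0$ such that*
$$\mathbf P\{\vartheta(Z_*)\ge\varepsilon\mid f(Z_*)=n\}\le c_1\exp\Big[-\frac{\varepsilon}{\varepsilon_n(\log n)^{c_2}}\Big]$$
*for all $n\ge d+1$ and $0<\varepsilon\le1$.*

The exponent cannot be improved in any dimension.

**Theorem 2.2.** *There is a constant $c_3$ such that, for all $n\ge d+1$ and $\lambda>0$,*
$$\mathbf P\{\vartheta(Z_*)<\lambda\varepsilon_n\mid f(Z_*)=n\}\le c_3\lambda^{1/2}.$$

Thus a cell with $n$ facets has $\vartheta=n^{-\min\{1/2,\,2/(d-1)\}+o(1)}$ in probability. The proof also gives finer information. Fix an orthonormal basis of $L^2(\sigma)$ consisting of spherical harmonics.

**Theorem 2.3.** *There are constants $c_4,c_5>0$ such that, given $f(Z_*)=n$, the polytope $P=Z_*/\Phi(Z_*)$ has the following properties with probability at least $1-c_4/n$.*

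(a) *Every facet has diameter at most $n^{-1/(d-1)}(\log n)^{c_4}$ and meets at most $(\log n)^{c_4}$ other facets.*

(b) *Every basis element $\psi$ of degree $j$, where $2\le j\le c_5n^{1/(d-1)}$, satisfies*
$$\Big|\int h_P\,\psi\,d\sigma\Big|\le j^{-2}n^{-1/2}(\log n)^{c_4}.$$

By (a), the cell has at most $n(\log n)^C$ faces altogether, although the maximum possible order is $n^{\lfloor d/2\rfloor}$. Part (b) explains the critical dimension: there are about $j^{d-2}$ harmonics of degree $j$, and $\sum j^{d-2}j^{-4}$ converges precisely for $d<5$.

We do not determine the correct logarithmic factors or a limit law for the fluctuations. Isotropy is essential for our argument, since it identifies the mean support function.

## 3. Auxiliary log-concavity results

Divide $\mathbb S$ into $N$ Borel sets of measure $1/N$, whose diameters tend to zero as $N\to\infty$. Choose $u_i$ in the $i$th set, and let $t_i$ be the least $t$ among the pairs $(u,t)\in X$ with $u$ in that set. The $t_i$ are independent exponential variables of rate $\gamma/N$. We call $(u_i,t_i)_{i\le N}$ the *rounded configuration*. For large $N$ it determines a polytope $K^N=K_t$ with support function
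$$h_t(u)=\min\Big\{\sum\lambda_it_i:\ \lambda_i\ge0,\ \sum\lambda_iu_i=u\Big\}.\tag{3.1}$$
As a function of $t\in\mathbb R_+^N$, this is a minimum of finitely many linear functions. It is therefore concave, and it is Lipschitz uniformly in $u$.

Almost surely, $X$ is locally finite and in general position. Hence $K^N\to Z_0$, and $f(K^N)=f(Z_0)$ for large $N$. Moreover, each hyperplane of $X$ is eventually represented in the rounded configuration.

**Lemma 3.1.** *The sequence $q_j=\mathbf P\{f(Z_0)\ge j\}$ is log-concave.*

*Proof.* It suffices to prove this for $K^N$. Let $\Delta=\{t\ge0:\sum t_i=1\}$, and let $\Delta'\subset\Delta$ be the compact convex set of those $t$ with $h_t(u_i)=t_i$ for all $i$. For $0<s<1$,
$$\Big\{t\in\Delta:\sum h_t(u_i)\ge s\Big\}=s\Delta'+(1-s)\Delta,$$
since both sides consist of the $t\in\Delta$ that dominate a point of $s\Delta'$ coordinatewise.

Condition on the set of facet indices, and suppose it has $j$ elements. The remaining gaps $t_i-h_t(u_i)$ are then independent exponential variables, independent of $K_t$. By homogeneity, $\sum h_t(u_i)$ has a gamma distribution with parameter $j$ and the same rate. So $\sum h_t(u_i)/\sum t_i$ has the beta distribution with parameters $j,N-j$, and equals $1$ if $j=N$. Unconditionally, $t/\sum t_i$ is uniform in $\Delta$. Therefore
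$$\frac{\operatorname{vol}(s\Delta'+(1-s)\Delta)}{\operatorname{vol}\Delta}=\sum_{j=0}^{N-1}\mathbf P\{f(K^N)>j\}\binom{N-1}js^j(1-s)^{N-1-j}.$$
The tail probabilities are thus normalized mixed volumes of $\Delta'$ and $\Delta$, and the Aleksandrov–Fenchel inequality applies. ∎

From now until the end of Section 6, $n$ is fixed and sufficiently large. Put $\beta=q_{n+1}/q_n$, and let $\mathbf Q$ be the probability measure with
$$d\mathbf Q\ \propto\ e^{(1-\beta)\gamma\Phi(Z_0)}\,d\mathbf P.$$
By the complementary theorem, $\mathbf Q\{f=j\}$ is proportional to $\beta^{-j}\mathbf P\{f=j\}$, which is summable by (2.3). Given $f=j$, the law of $Z_0/\Phi$ is unchanged, and $\beta\gamma\Phi$ is an independent gamma variable with parameter $j$.

**Lemma 3.2.** *We have $\beta\asymp n^{-2/m}$, $\mathbf Q\{f=n\}\ge c/n$ and $\mathbf E_{\mathbf Q}f\asymp n$.*

*Proof.* Log-concavity gives $(q_{2j}/q_j)^{1/j}\le q_{j+1}/q_j\le q_j^{1/j}$. By (2.3), it follows that $q_{j+1}/q_j\asymp j^{-2/m}$. The sequence $\beta^{-j}q_j$ is maximal at $j=n$. It at least doubles at each step for $j\le cn$, and at least halves for $j\ge Cn$. Finally, $\mathbf P\{f=j\}\le q_j$ and $\mathbf P\{f=n\}=(1-\beta)q_n$. The assertions follow. ∎

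The theorems are invariant under scaling, so we choose $\gamma$ such that $\mathbf E_{\mathbf Q}\Phi=1$. Then $\beta\gamma=\mathbf E_{\mathbf Q}f\asymp n$. Define $\delta$ by
$$\gamma\delta^{m+2}=1,\qquad\text{so that}\quad\delta\asymp n^{-1/m}.\tag{3.2}$$
Under $\mathbf Q$ we write $K=Z_0$ and $h=h_K$. By isotropy, $\mathbf E_{\mathbf Q}h=1$ on $\mathbb S$.

Let $\mathbf Q_N$ be defined like $\mathbf Q$, with $K^N$ in place of $Z_0$. We claim that $\mathbf Q_N\to\mathbf Q$ in total variation. Since $\mathbf Ee^{\theta\gamma\Phi(Z_0)}<\infty$ for all $\theta<1$, there is some $s_0>0$ such that
$$\mathbf P\{\Phi(K^N)>s\}\le e^{-(1-\beta/2)\gamma s}$$
for $s=s_0$ and all large $N$. By Prékopa's theorem the left side is log-concave in $s$, and it equals $1$ at $s=0$. So the bound holds for all $s\ge s_0$. The densities are thus uniformly integrable, which proves the claim.

Let $k_b$ be finitely many measurable functions on $\mathbb S$ with
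$$\sum_b|k_b|\le\gamma/4.\tag{3.3}$$
Let $U(s)=\sqrt{1+s^2}$, and let the $\xi_b$ be independent, also of $X$, with density proportional to $e^{-U}$. Put
$$L_b=\int k_bh\,d\sigma,\qquad Y_b=L_b+\xi_b.$$

**Lemma 3.3.** *Under $\mathbf Q$, the vector $Y$ has a density $e^{-G}$ with $G$ smooth and convex.*

*Proof.* In the rounded model under $\mathbf Q_N$, the density of $(t,Y)$ is proportional to $e^{-H}$, where
$$H(t,y)=\frac\gamma N\sum t_i-(1-\beta)\gamma\int h_t\,d\sigma+\sum_bU\Big(y_b-\int k_bh_t\,d\sigma\Big).\tag{3.4}$$
The sum of the last two terms is a convex function of $(h_t,y)$. It is decreasing in $h_t$, by (3.3), $|U'|\le1$ and $\beta\le1/2$. Since $h_t$ is concave in $t$, the function $H$ is convex. By Prékopa's theorem the marginal density $e^{-G_N}$ of $Y$ is log-concave. Finally, $G_N\to G$ pointwise, together with all derivatives, because $e^{-U}$ and its derivatives are bounded. ∎

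Recall that a real random variable $W$ with a log-concave density and interquartile distance $\iota$ satisfies
$$\mathbf P\{|W-\mathbf EW|\ge\lambda\iota\}\le Ce^{-c\lambda}.\tag{3.5}$$
Suppose that $L=\int kh\,d\sigma$ is nonnegative, with $|k|\le C\gamma$ and $\mathbf E_{\mathbf Q}L\le C$. Applying (3.5) to $cL+\xi$, we obtain
$$\mathbf Q\{L\ge\lambda\}\le Ce^{-c\lambda}.\tag{3.6}$$

## 4. A preparatory convexity estimate

Let $a$ be a parameter with $(\log n)^2\le a\le e^{\sqrt{\log n}}$. Then $a$ is large, and $a^C\delta$ is small for every fixed $C$. We call $K$ *$a$-regular at* $x\in\mathbb S$ if there is a point $p$ with
$$a^{-1}|u-x|^2-a\delta^2\le h(u)-\langle p,u\rangle\le a|u-x|^2+a\delta^2\qquad\text{for all }u\in\mathbb S.\tag{4.1}$$
For fixed $x$ we use the norm
$$\|z\|=\delta^{-2}\max\{|\langle z,u\rangle|:u\in S(x,4a\delta)\}.$$
Its unit ball $D$ is comparable to a cylinder with axis $x$, height $\delta^2$ and radius $\delta/a$. In particular,
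$$|\langle z,u\rangle|\le C\|z\|\,\delta(\delta+|u-x|)\quad(u\in\mathbb S),\qquad|z|\le C\delta\|z\|.\tag{4.2}$$

**Lemma 4.1.** *Suppose that (4.1) holds with $p=0$.*

(a) *$K$ has diameter at most $10a$. It contains a ball of radius $1/a$ and the set $q+D$, where $q=-Ca\delta^2x$.*

(b) *Let $z\in K$ satisfy $\langle z,u\rangle\ge h(u)-2\delta^2$ for some $u\in S(x,3a\delta)$. Then $\|z\|\le Ca^3$, and $\langle z,u'\rangle<h(u')$ whenever $|u'-x|\ge Ca^4\delta$.*

*Proof.* The left side of (4.1) is the support function of a ball of radius $2/a-a\delta^2$. By (4.2) it dominates the support function of $q+D$. The diameter bound follows from the right side of (4.1).

In (b), we have $\langle z,\cdot\rangle\le17a^3\delta^2$ on $S(x,4a\delta)$ and $\langle z,u\rangle\ge-3a\delta^2$. For each $u'\in S(x,4a\delta)$ we can write $u=\alpha u'+\alpha'u''$ with $u''$ in the same cap, $\alpha\ge c$ and $0\le\alpha'\le C$. This gives $\|z\|\le Ca^3$. The last assertion follows from (4.1) and (4.2). ∎

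Put $\omega=a^{-9d}$ and $T=a\omega^{-m}$. A configuration of pairs $(u,t)$ that determines a polytope $K$ is *good at $x$* if the following hold.

- (i) $K$ is $a$-regular at $x$.
- (ii) $h\ge\delta^2$ on $S(x,3a\delta)$.
- (iii) At most $a^dT$ pairs satisfy $u\in S(x,3a\delta)$ and $t\le h(u)+2T\delta^2$.
- (iv) Every cap of radius $\omega\delta$ in $S(x,2a\delta)$ contains the direction $u$ of a pair with $0<t-h(u)\le T\delta^2$.

Fix a large $N$ and a vector $y$. Let $\nu$ be the probability measure on $\mathbb R^N_+$ with density proportional to $e^{-H(\cdot,y)}$. Let $v$ be a smooth, compactly supported vector field on $\mathbb R^N$. In this section, derivatives of $h_t(u)$ and of $L_b$ are taken with respect to $t$.

The Hessian $-\nabla^2h_t(u)$ is a positive semidefinite matrix of measures. Let $\mu_u$ be the measure $\langle-\nabla^2h_t(u)\,v,v\rangle$ on the open orthant, multiplied by the density of $\nu$, and let $|\mu_u|$ be its total mass. Define
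$$\mathcal E_x(v)=\sum_{i:\,u_i\in S(x,2a\delta)}\int|\partial_iv|^2\,d\nu+\gamma\int_{S(x,2a\delta)}|\mu_u|\,\sigma(du).$$

**Lemma 4.2.** *Let $k$ be supported in $S(x,a\delta)$ and orthogonal to the linear functions, with $|k|\le\gamma$. Put $L=\int kh_t\,d\sigma$. For large $N$,*
$$\int_{\{t\text{ good at }x\}}|\langle\nabla L,v\rangle|\,d\nu\le a^C\mathcal E_x(v)^{1/2}.$$

*Proof.* Put $g_u(t)=\langle\nabla h_t(u),v(t)\rangle$. We show that $g_u$ is nearly linear in $u$. The idea is to push $d$ redundant hyperplanes into the cell until they form a vertex. On the normal cone of that vertex, $g_u$ is exactly linear.

Fix $u_0\in S(x,a\delta)$, and let $B=S(u_0,\omega\delta)$. Choose disjoint caps $B_1,\dots,B_d$ of radius $\omega\delta$ around the vertices of a regular spherical simplex with centre $u_0$ and size $C\omega\delta$. If $C$ is large, any $d$ vectors chosen one from each cap have determinant at least $c(\omega\delta)^m$ in absolute value, and their positive hull contains $B$.

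Let $I$ be a set of $d$ indices with one direction in each $B_j$. Suppose that the pairs outside $I$ satisfy (i)–(iii), and let $K'$ be their polytope, with support function $h'$. Define the cube
$$Q_I=\prod_{i\in I}\big[h'(u_i)-\theta\delta^2,\ h'(u_i)+T\delta^2\big],\qquad\theta=Ca^3\omega,$$
with a sufficiently large constant. By (ii), it lies in the open orthant of $\mathbb R^I$. Let $\Omega_I$ be the set of all $t$ such that the coordinates outside $I$ satisfy (i)–(iii) and $t_I\in Q_I$. By (iv), every good $t$ lies in some $\Omega_I$. In Steps 1 and 3 we use coordinates in $\mathbb R^d$ in which the point $p$ belonging to $K'$ is $0$.

*Step 1: the density of $\nu$ varies by a bounded factor on $Q_I$.* Since $q+D\subset K'$, we have $h'(u_i)-\langle q,u_i\rangle\ge\delta^2$. Hence, for $t_I\in Q_I$,
$$(1-\theta)K'+\theta q\subset K_t\subset K'.\tag{4.3}$$
Lemma 4.1(b) applies to all points of $K'\setminus K_t$, so $h_t=h'$ outside $S(x,Ca^4\delta)$. Inside this cap, (4.1) and (4.3) give $h'-h_t\le C\theta a^9\delta^2$. By the choice of $\omega$,
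$$0\le h'-h_t\le\delta^2,\qquad\gamma\int(h'-h_t)\,d\sigma\le C\omega a^{12+4m}\le1.\tag{4.4}$$
The first term of (3.4) varies by at most $1$ on $Q_I$ if $N$ is large. This proves the claim.

By (4.3), $K_t$ also contains a ball of radius $1/(2a)$, with centre $z$, say. A minimizer $\lambda$ in (3.1) satisfies
$$\frac1{2a}\sum\lambda_j\le\sum\lambda_j(t_j-\langle z,u_j\rangle)=h_t(u)-\langle z,u\rangle\le10a.$$
Consequently,
$$|\nabla h_t(u)|\le20a^2\quad\text{on }\Omega_I.\tag{4.5}$$

*Step 2: each $t$ lies in at most $a^C$ of the sets $\Omega_I$.* Let $t\in\Omega_I\cap\Omega_J$ and $j\in J\setminus I$. By (4.4) for $J$, we have $t_j\le h_t(u_j)+(T+1)\delta^2$. So $j$ is one of the at most $a^dT$ indices counted in (iii) for the configuration outside $I$.

*Step 3: a part of $Q_I$ on which $g_u$ is linear.* Let $p_u$ denote a point of $K'$ with outer normal $u$. Lemma 4.1(b) and (4.2) give, for $i\in I$,
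$$h'(u_i)-\langle p_{u_0},u_i\rangle\le\langle p_{u_i}-p_{u_0},u_i-u_0\rangle\le Ca^3\omega\delta^2.$$
Every point $z\in(1-\omega)p_{u_0}+\omega(q+\operatorname{int}D)$ is therefore interior to $K'$ and satisfies $0<h'(u_i)-\langle z,u_i\rangle\le\theta\delta^2$. The corresponding vectors $t_I=(\langle z,u_i\rangle)_{i\in I}$ form a set $Q_I'\subset Q_I$ with
$$\operatorname{vol}Q_I'\ge c(\omega\delta)^m\omega^dV(D)\ge a^{-C}\delta^{2d}\ge a^{-C}\operatorname{vol}Q_I.$$

For $u\in B$, write $u=\sum_{i\in I}\lambda_i(u)u_i$. If $t_I\in Q_I'$, then $z$ is a vertex of $K_t$ and $h_t(u)=\sum_{i\in I}\lambda_i(u)t_i$. This identity persists under small changes of all coordinates of $t$. Hence $g_u=\sum_{i\in I}\lambda_i(u)v_i$ on $Q_I'$. The average of $g_u$ over $Q_I'$ thus has the form $\langle z_I,u\rangle$, where $z_I$ depends only on the coordinates outside $I$.

*Step 4: comparison with this part.* The Poincaré inequality for functions of bounded variation on a cube gives
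$$\int_{Q_I}|g_u-\langle z_I,u\rangle|\,dt_I\le a^C\delta^2\sum_{i\in I}|\partial_ig_u|(Q_I).$$
Here
$$\partial_ig_u=\langle\nabla h_t(u),\partial_iv\rangle+\langle\nabla^2h_t(u)\,e_i,v\rangle.$$
The first term is bounded by means of (4.5). To the second we apply the Cauchy–Schwarz inequality for the semidefinite measure $-\nabla^2h_t(u)$. By (4.5), the mass of $-\partial_i^2h_t(u)$ on $Q_I$ is at most $a^C\delta^{-2}\operatorname{vol}Q_I$. We insert the density of $\nu$, using Step 1, and integrate over the other coordinates. This yields
$$\int_{\Omega_I}|g_u-\langle z_I,u\rangle|\,d\nu\le a^C\Big[\delta^2\sum_{i\in I}\int_{\Omega_I}|\partial_iv|\,d\nu+\delta\,\nu(\Omega_I)^{1/2}\mu_u(\Omega_I)^{1/2}\Big].$$
Sum over $I$, using the Cauchy–Schwarz inequality and Step 2, and integrate over $u\in B$. Since $\gamma\sigma(B)\le\delta^{-2}$, we get
$$\int_{\{t\text{ good at }x\}}\Big(\min_z\gamma\int_B|g_u-\langle z,u\rangle|\,\sigma(du)\Big)d\nu\le a^C\mathcal E_x(v)^{1/2}.\tag{4.6}$$

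Finally, let $u_0$ run through an $(\omega\delta/4)$-net of $S(x,a\delta)$ with at most $a^C$ points. Any two of the caps $B$ are joined by a chain in which consecutive caps share a cap of radius $\omega\delta/4$. The $L^1$ norm of a linear function on $S(x,2a\delta)$ is at most $a^C$ times its $L^1$ norm on such a small cap. Comparing the minimizers $z$ along the chains, we obtain (4.6) with $S(x,a\delta)$ in place of $B$. The lemma follows, since
$$\langle\nabla L,v\rangle=\int k(u)\,(g_u-\langle z,u\rangle)\,\sigma(du)\qquad\text{for every }z.\qquad∎$$

Let $\mathcal G_x$ be the event that the rounded configuration is good at $x$ for all large $N$.

**Lemma 4.3.** *Let the points $x_b\in\mathbb S$ be $\delta$-separated. Suppose that (3.3) holds and that each $k_b$ is supported in $S(x_b,a\delta)$ and orthogonal to the linear functions. Put $\pi_b(y)=\mathbf Q\{\mathcal G_{x_b},\,|\xi_b|\le a\mid Y=y\}$. Then*
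$$G''(y)(w,w)\ge a^{-C}\sum_b\pi_b(y)^2w_b^2\qquad\text{for all }y,w.$$

*Proof.* Write $U_b'$ and $U_b''$ for the derivatives of $U$ at $y_b-L_b$, and put $F=\sum w_bU_b'$. Differentiation gives
$$G_N''(y)(w,w)=\sum_bw_b^2\int U_b''\,d\nu-\operatorname{Var}_\nu F.\tag{4.7}$$

For $\varphi\in C_c^\infty(\mathbb R^N)$, even in each coordinate, put $v=\nabla\varphi$ and $\mathcal L\varphi=\Delta\varphi-\langle\nabla H,\nabla\varphi\rangle$. We first show that the functions $\mathcal L\varphi$ are dense among the centred functions in $L^2(\nu)$. Let $g$ be orthogonal to all of them, and extend $g$ and $H$ to $\mathbb R^N$ by reflections. Then $H$ is Lipschitz, and
$$\Delta(ge^{-H})=-\operatorname{div}(ge^{-H}\nabla H)$$
in the sense of distributions. Hence $g\in H^1_{\rm loc}$. Testing the equation with $\chi^2g$ gives $\int\chi^2|\nabla g|^2e^{-H}\le4\int|\nabla\chi|^2g^2e^{-H}$ for every cutoff function $\chi$. So $g$ is constant, as required. It follows that
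$$\operatorname{Var}_\nu F=\sup_\varphi\Big[2\int\langle\nabla F,v\rangle\,d\nu-\int(\mathcal L\varphi)^2\,d\nu\Big].\tag{4.8}$$

For smooth $H$, integration by parts gives
$$\int(\mathcal L\varphi)^2\,d\nu=\int\Big(\sum_i|\partial_iv|^2+\langle\nabla^2H\,v,v\rangle\Big)d\nu,$$
where the boundary terms vanish because $\varphi$ is even. We apply this after extending $h_t(u)$ concavely to $t\in\mathbb R^N$, as a minimum of linear functions, and mollifying in $t$. The coefficient of $-\nabla^2h_t(u)$ in $\nabla^2H$ is $(1-\beta)\gamma+\sum U_b'k_b(u)\ge\gamma/4$. Removing the mollification, we obtain by lower semicontinuity
$$\int(\mathcal L\varphi)^2\,d\nu\ge\mathcal E(v)+\sum_b\int U_b''\langle\nabla L_b,v\rangle^2\,d\nu,$$
where
$$\mathcal E(v)=\sum_i\int|\partial_iv|^2\,d\nu+\frac\gamma4\int|\mu_u|\,\sigma(du).$$
With (4.7) and (4.8), this gives
$$G_N''(y)(w,w)\ge\inf_v\Big[\mathcal E(v)+\sum_b\int U_b''\,\big(w_b+\langle\nabla L_b,v\rangle\big)^2d\nu\Big].\tag{4.9}$$

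Let $E_b$ be the set of all $t$ that are good at $x_b$ and satisfy $|y_b-L_b|\le2a$. On this set, $U_b''\ge ca^{-3}$. The triangle inequality and Lemma 4.2 yield
$$\nu(E_b)^2w_b^2\le a^C\Big[\int U_b''\,\big(w_b+\langle\nabla L_b,v\rangle\big)^2d\nu+\mathcal E_{x_b}(v)\Big].$$
Since the $x_b$ are separated, $\sum_b\mathcal E_{x_b}(v)\le Ca^m\mathcal E(v)$. Sum over $b$, use (4.9), and let $N\to\infty$. By Fatou's lemma, $\liminf\nu(E_b)\ge\pi_b(y)$, which completes the proof. ∎

## 5. Three preparatory probability estimates

Put
$$\eta(a)=\mathbf Q\{K\text{ is not }(a/2)\text{-regular at }x\}.$$
By isotropy, this does not depend on $x$.

**Lemma 5.1.** *We have $\mathbf Q(\mathcal G_x^c)\le\eta(a)+a^C\delta^{d+1}$.*

*Proof.* We work on the event that $K$ is $(a/2)$-regular at $x$. There, (i) holds for $K^N$ if $N$ is large. We verify (ii)–(iv) for $X$ with margins that survive rounding.

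The points $z\in K$ with $h(u)-\langle z,u\rangle\le2\delta^2$ for some $u\in S(x,3a\delta)$ fill at most a fraction $a^C\delta^{d+1}$ of $K$, by Lemma 4.1. The origin is uniform in $K$ also under $\mathbf Q$. This settles (ii).

For (iii), note that $h\ge0$ forces $|p|\le5a$ in (4.1). Hence all pairs with $u\in S(x,4a\delta)$ and $t\le h(u)+3T\delta^2$ lie in one of the windows
$$\{(u,t):u\in S(x,4a\delta),\ |t-\langle p',u\rangle|\le5T\delta^2\},$$
where $p'$ runs through a $\delta^2$-net of $5a\mathbb B$. There are at most $n^C$ windows, each of intensity measure at most $Ca^mT$. The event that one of them contains more than $a^dT$ pairs has $\mathbf P$-probability at most $n^Ce^{-a}$. This event is increasing in $X$, and $d\mathbf Q/d\mathbf P$ is decreasing. By the Harris–FKG inequality ([13], Theorem 20.4), the same bound holds under $\mathbf Q$.

Given $K$, a fixed cap of radius $\omega\delta/4$ contains no pair with $0<t-h(u)<T\delta^2$ with probability at most $e^{-c\omega^mT}=e^{-ca}$. A net of $a^C$ such caps settles (iv). Finally, $n^Ce^{-ca}\le\delta^{d+1}$. ∎

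Fix a smooth radial probability density $\kappa$ supported in $\mathbb B$, and define
$$h^r(x)=\int h(x+r|x|z)\,\kappa(z)\,dz.$$
This is the support function of a convex body $K^r$, and it is smooth away from the origin ([19], Section 3.4). The operation commutes with rotations and fixes linear functions. Using polar coordinates, we see that for small $r$ each derivative of order $j\le3$ of $h^r$ at $x\in\mathbb S$ has the form $\int kh\,d\sigma$, where
$$\operatorname{supp}k\subset S(x,2r),\qquad|k|\le Cr^{-m-j}.\tag{5.1}$$
For $j=2$, the kernel $k$ is orthogonal to the linear functions.

Let $M^r(x)$ be the Hessian of $h^r$ at $x\in\mathbb S$. It is positive semidefinite and annihilates $x$, and its eigenvalues on $x^\perp$ are the radii of curvature of $K^r$. On $x^\perp$, its mean is the identity multiplied by a number in $[1,1+r^2]$. We write $M=M^\delta$. Since $h^r(x)$ is an even convex function of $r$, we have $0\le h^r-h\le h^{2r}-h^r$.

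Put $\ell=(\log n)^4$ and $\rho=\ell\delta$, and define
$$\Lambda=\Phi+\max_{r\in\{\delta,\rho\}}\ \max_{x\in\mathbb S}\big[\operatorname{tr}M^r(x)+r^{-2}(h^{2r}-h^r)(x)\big].$$
Estimate (3.6) applies to $\Phi$ and, for fixed $r$ and $x$, to the bracket. The bracket is Lipschitz in $x$ with constant $C\delta^{-3}\Phi$, by (5.1) and $\max h\le C\Phi$. A $\delta^3$-net therefore gives
$$\mathbf Q\{\Lambda\ge\lambda\}\le n^Ce^{-c\lambda}.\tag{5.2}$$

The next lemma turns regularity into concentration.

**Lemma 5.2.** *Let $\Psi\not\equiv0$ be a bounded measurable matrix-valued function on $\mathbb S$, and let $W=\int\langle\Psi,M\rangle\,d\sigma$. Then*
$$\mathbf Q\{|W-\mathbf E_{\mathbf Q}W|\ge\lambda s\}\le Ce^{-c\lambda},\qquad\text{where}\quad s=a^C\delta^{m/2}\|\Psi\|_2+\eta(a)^{1/2}\|\Psi\|_1.$$

*Proof.* Take a maximal $\delta$-separated set $\{x_b\}$, with Voronoi cells $S_b$. Put
$$\alpha_b=C\int_{S_b}|\Psi|\,d\sigma,\qquad L_b=\alpha_b^{-1}\int_{S_b}\langle\Psi,M\rangle\,d\sigma,$$
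omitting the indices with $\alpha_b=0$. If $C$ is large, (5.1) shows that Lemma 4.3 applies. We have $W=\sum\alpha_bL_b$ and
$$\sum\alpha_b^2\le C\delta^m\|\Psi\|_2^2,\qquad\sum\alpha_b\le C\|\Psi\|_1.$$
By (3.6), $\mathbf E_{\mathbf Q}Y_b^2\le C$.

Let $\iota$ be the interquartile distance of $\sum\alpha_bY_b$. Let $Y^0$ and $Y^1$ have the law of $Y$ conditioned on this sum lying in its lowest and highest quarter, respectively. Couple them optimally for the quadratic cost, and put $w=Y^1-Y^0$ and $Y^\tau=Y^0+\tau w$. By McCann's interpolation inequality [16], the densities $f_\tau$ of $Y^\tau$ satisfy
$$f_\tau(Y^\tau)\le f_0(Y^0)^{1-\tau}f_1(Y^1)^\tau=4e^{-(1-\tau)G(Y^0)-\tau G(Y^1)}.$$
In particular, $f_\tau\le4e^{-G}$. The relative entropy of $f_{1/2}$ with respect to $e^{-G}$ is nonnegative, so
$$\log4\ge\mathbf E\big[\tfrac12G(Y^0)+\tfrac12G(Y^1)-G(Y^{1/2})\big]\ge\frac18\int_{1/4}^{3/4}\mathbf E\,G''(Y^\tau)(w,w)\,d\tau.$$
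By Lemma 4.3, there is thus some $\tau$ with
$$\mathbf E\sum_bw_b^2\,\mathbf 1\{\pi_b(Y^\tau)\ge1/2\}\le a^C.$$
On the other hand, $\mathbf Ew_b^2\le C$. By Markov's inequality, Lemma 5.1 and $f_\tau\le4e^{-G}$, the event $\pi_b(Y^\tau)<1/2$ has probability at most $8\eta(a)+a^C\delta^{d+1}$. Applying the Cauchy–Schwarz inequality to both parts, we get
$$\iota\le\mathbf E\sum\alpha_b|w_b|\le a^C\Big(\sum\alpha_b^2\Big)^{1/2}+C\big(\eta(a)+a^C\delta^{d+1}\big)^{1/2}\sum\alpha_b\le Cs.$$
Now apply (3.5) to $\sum\alpha_bY_b$ and to $\sum\alpha_b\xi_b$. Both are log-concave, the second has standard deviation at most $Cs$, and their difference is $W$. ∎

It remains to prove regularity. A weak bound for $\eta$ will be enough, because Lemma 5.2 improves it.

**Lemma 5.3.** *With $\mathbf Q$-probability at least $1-Ce^{-c(\log n)^2}$, the cell $K$ is $(\log n)^C$-regular at every $x\in\mathbb S$.*

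*Proof. Step 1: most radii of curvature of $K^\rho$ are not small.* Fix $x$, and regard $M^\rho(x)$ as a symmetric $m\times m$ matrix. Its entries have kernels bounded by $C\ell^{-d-1}\gamma$. By Lemma 3.3, the matrix
$$\widetilde M=M^\rho(x)+C\ell^{-d-1}\Xi$$
has a log-concave density $g$, where $\Xi$ is symmetric with independent noise entries. The added term has norm at most $1/\ell$, except with probability $Ce^{-c\ell}$.

Let $k=m(m+1)/2$, and let $\overline M$ be the mean of $\widetilde M$. Fradelizi's inequality [5] states that $g(\overline M)\ge e^{-k}\max g$. Hence, for $0<\theta<1$,
$$g((1-\theta)A+\theta\overline M)\ge e^{-k\theta}g(A).$$
For $\theta=4/\ell$, the map $A\mapsto(1-\theta)A+\theta\overline M$ sends $\{\lambda_{\min}\ge-1/\ell\}$ into $\{\lambda_{\min}\ge3/\ell\}$. Its Jacobian is $(1-\theta)^k$. It follows that
$$\mathbf Q\{\lambda_{\min}(M^\rho(x))<1/\ell\}\le C/\ell.\tag{5.3}$$

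*Step 2: a weak bound for $\eta$.* Let $\Sigma$ be the set of all $x$ with $\lambda_{\min}(M^\rho(x))\ge1/\ell$. By (5.2) and (5.3), we have $\Lambda\le\ell$ and $\sigma(\Sigma)\ge1/2$, except with probability $C/\ell$. Suppose that both hold.

All radii of curvature of $K^\rho$ are then at most $\ell$. So $K^\rho$ slides freely in a ball of radius $\ell$, and its surface area is at most $C\ell^m$. Its surface area measure has density at least $c\ell^{-m}$ on $\Sigma$, so all its hyperplane projections have volume at least $c\ell^{-m}$. Its minimal width, and hence its inradius $r_0$, is therefore at least $c\ell^{1-2m}$.

By the rolling lemma of Schütt and Werner [21], the boundary points that lie in a ball of radius $r\le r_0$ contained in the body make up at least a fraction $(1-r/r_0)^m$ of its surface area. Take $r=\ell^{-4m}$. The remaining boundary points have area at most $C\ell^{-m-1}$. Their normals in $\Sigma$ thus have measure at most $C/\ell$. For all other $x\in\Sigma$, the point $p=\nabla h^\rho(x)$ satisfies
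$$\tfrac12\ell^{-4m}|u-x|^2\le h^\rho(u)-\langle p,u\rangle\le\tfrac12\ell|u-x|^2\qquad(u\in\mathbb S).$$
Moreover, $0\le h^\rho-h\le\ell^3\delta^2$. By (5.3), Fubini's theorem and isotropy, we conclude that
$$\eta(\ell^{4d})\le C/\ell.\tag{5.4}$$

*Step 3: improvement.* Let $r=\ell^{C_1}\delta$, with a constant $C_1$ to be chosen. Let $\widehat h(x)$ be the Haar average of $h^\delta(\varrho x)$ over all rotations $\varrho$ within distance $r$ of the identity. This is a support function. Its Hessian at $x$ is the average of $\varrho^\top M(\varrho x)\varrho$. Each entry of it is a variable $W$ as in Lemma 5.2, with $\|\Psi\|_1\le C$ and $\|\Psi\|_2\le Cr^{-m/2}$.

We apply Lemma 5.2 with $a=\ell^{4d}$. By (5.4), we have $s\le C\ell^{-1/2}$ if $C_1$ is large. So the Hessian differs from its mean by more than $1/4$ with probability at most $Ce^{-c\sqrt\ell}$. We use this at the points of a $\delta^4$-net, together with (5.1) and (5.2). With probability at least $1-Ce^{-c\sqrt\ell}$, we then have $\Lambda\le\ell$, and all radii of curvature of $\widehat h$ lie in $[1/2,2]$. In that case,
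$$\tfrac14|u-x|^2\le\widehat h(u)-\langle\nabla\widehat h(x),u\rangle\le|u-x|^2\qquad(x,u\in\mathbb S).$$
The average of $\varrho x-x$ is $O(r^2)$, so Taylor's formula gives $|\widehat h-h|\le C\ell r^2$. Since $\sqrt\ell=(\log n)^2$, the lemma follows. ∎

Inserting Lemma 5.3 into Lemma 5.2, we arrive at the estimate
$$\mathbf Q\big\{|W-\mathbf E_{\mathbf Q}W|\ge\lambda(\log n)^Cn^{-1/2}\|\Psi\|_2\big\}\le Ce^{-c\lambda}.\tag{5.5}$$

## 6. Proofs of Theorems 2.1 and 2.3

We first return from $\mathbf Q$ to the cells with exactly $n$ facets.

**Lemma 6.1.** *There is a constant $c_0>0$ with the following property. If $\mathcal S$ is a Borel set of polytopes with $n$ facets, invariant under translations and dilatations, then*
$$\mathbf P\{Z_*\in\mathcal S\mid f(Z_*)=n\}\le n^C\,\mathbf Q\{K\in\mathcal S,\ \Phi\ge c_0\}^{1/(d+1)}.$$

*Proof.* Since $\beta\gamma\le Cn$, the complementary theorem gives $\mathbf Q\{K\in\mathcal S\}\le2\mathbf Q\{K\in\mathcal S,\ \Phi\ge c_0\}$ for small $c_0$. For $Z_0$, the assertion now follows from Lemma 3.2.

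For $Z$, by (2.2) and the complementary theorem, the conditional probability equals
$$\mathbf E_{\mathbf Q}[V^{-1};K\in\mathcal S]\,\big/\,\mathbf E_{\mathbf Q}[V^{-1};f=n].$$
The denominator is at least $c/n$, because $V\le C\Phi^d$.

For the numerator we use invariance under erosion (compare [15]). Let $K_{-s}$ be the inner parallel body of $K$, and let $r(K)$ be the inradius. Under $\mathbf P$, the event $s\mathbb B\subset K$ has probability $e^{-\gamma s}$, and given this event $K_{-s}$ has the law of $Z_0$. Since the origin is uniform in $K$, every translation invariant $g\ge0$ satisfies
$$\mathbf E\Big[\frac{g(K_{-s})}{V(K)};\,r(K)>s\Big]=\mathbf E\Big[\frac{g(K_{-s})}{V(K_{-s})};\,s\mathbb B\subset K\Big]=e^{-\gamma s}\,\mathbf E\frac{g(K)}{V(K)}.$$
Take $g=e^{(1-\beta)\gamma\Phi}$ and use $\Phi(K)\ge\Phi(K_{-s})+s$. This gives
$$\mathbf E_{\mathbf Q}[V^{-1};r(K)>s]\ge e^{-\beta\gamma s}\,\mathbf E_{\mathbf Q}V^{-1}.$$
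With $s=1/n$ we get $\mathbf E_{\mathbf Q}V^{-1}\le Cn^d$. For general $s$ it then follows that
$$\mathbf E_{\mathbf Q}[V^{-1};K\in\mathcal S]\le Cn^{d+1}s+Cs^{-d}\,\mathbf Q\{K\in\mathcal S\}.$$
Choose $s=\mathbf Q\{K\in\mathcal S\}^{1/(d+1)}$. ∎

*Proof of Theorem 2.1.* We have $\operatorname{tr}M=(\Delta_{\mathbb S}+m)h^\delta$, where $\Delta_{\mathbb S}$ is the spherical Laplacian. Let $\Gamma$ be the Green kernel of $\Delta_{\mathbb S}+m$ on the span of the harmonics of degree at least two. Then
$$h^\delta(x)=R+\langle z,x\rangle+\int\Gamma(x,u)\big(\operatorname{tr}M(u)-\mathbf E_{\mathbf Q}\operatorname{tr}M(u)\big)\,\sigma(du),$$
where $R=\int h^\delta d\sigma\ge\Phi$ and $z$ is the Steiner point of $K^\delta$. The standard bounds for $|\Gamma(x,u)|$ are $C$ for $m=1$, $C(1+|\log|x-u||)$ for $m=2$, and $C|x-u|^{2-m}$ for $m\ge3$.

The integral over $S(x,\delta)$ is therefore at most $C\varepsilon_n(1+\Lambda)$ in absolute value. On the complement of this cap, $\Gamma(x,\cdot)$ has $L^2$ norm at most
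$$C(\log n)^{1/2}\max\{1,\delta^{(4-m)/2}\}\le C(\log n)^{1/2}\,n^{1/2}\varepsilon_n.$$
We apply (5.5) to this part of the integral, for all $x$ in a $\delta^2$-net. The function $h^\delta-\langle z,\cdot\rangle$ is Lipschitz with constant $C\Lambda$, and $0\le h^\delta-h\le\Lambda\delta^2$. Together with (5.2), this shows for $\lambda\ge1$ that
$$\max_{x\in\mathbb S}|h(x)-R-\langle z,x\rangle|\le\lambda\varepsilon_n(\log n)^{C_2},\tag{6.1}$$
except with $\mathbf Q$-probability $n^Ce^{-c\lambda}$.

Put $c_2=C_2+3$ and $\lambda_0=\varepsilon/(\varepsilon_n(\log n)^{c_2})$. Suppose that $\lambda_0\ge1$, and take $\lambda=\lambda_0(\log n)^2$. The right side of (6.1) is then $\varepsilon/\log n$, so (6.1) and $\Phi\ge c_0$ imply $\vartheta(K)<\varepsilon$. By Lemma 6.1, the probability in the theorem is at most
$$n^Ce^{-c\lambda_0(\log n)^2}\le e^{-\lambda_0}.$$
The case $\lambda_0<1$ and the case of bounded $n$ are covered by the choice of $c_1$. ∎

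*Proof of Theorem 2.3.* By Lemma 6.1, it suffices to prove the estimates for $K$, outside an event of $\mathbf Q$-probability $Ce^{-c(\log n)^2}$.

Suppose that $K$ is $a$-regular everywhere, with $a=(\log n)^C$ from Lemma 5.3. Apply Lemma 4.1(b) at the normal $x$ of a facet. By (4.2), the facet has diameter at most $Ca^3\delta$. Every facet meeting it has its normal in $S(x,Ca^4\delta)$. Now use the window estimate from the proof of Lemma 5.1, with $a^5$ in place of $a$, at the points of a $\delta$-net. It shows that each of these caps contains at most $a^C$ facet normals. This proves (a).

For a harmonic $\psi$ of degree $j\ge2$, the Funk–Hecke formula gives
$$\int\psi\operatorname{tr}M\,d\sigma=-(j-1)(j+m)\,\zeta_j\int h\psi\,d\sigma,$$
where $\zeta_j$ is the multiplier of the operator $h\mapsto h^\delta$. The normalized Gegenbauer polynomials satisfy $P_j(\cos\alpha)\ge1-j^2\alpha^2/2$, by Bernstein's inequality. Hence $\zeta_j\ge1-Cj^2\delta^2\ge1/2$ in the stated range. Part (b) follows from (5.5) with $\lambda=(\log n)^2$ and a union bound over at most $Cn$ harmonics. ∎

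## 7. Proof of Theorem 2.2

Suppose that a polytope with $n$ facets lies between $r\mathbb B$ and $R\mathbb B$. Then the caps of angular radius $\arccos(r/R)$ around its facet normals cover $\mathbb S$. Hence $\vartheta\ge cn^{-2/m}$ for every polytope with $n$ facets. This settles the case $d\ge5$.

It remains to show that, for $s>0$,
$$\mathbf P\{\vartheta(Z_*)<s\mid f(Z_*)=n\}\le C(s\sqrt n)^{1/2}.\tag{7.1}$$
Let $K$ have the law (2.1), normalized. For the typical cell, we weight this law by $1/V$. Put $A_s=\operatorname{diag}(e^s,e^{-s},1,\dots,1)$. In the coordinates $y=u/t$, the measure $\sigma(du)\,dt$ is a multiple of $|y|^{-d-1}dy$. Since $\det A_s=1$, the law of $A_{-s}K$ has density $e^{D_s}$ with respect to the law of $K$, where
$$D_s(K)=\gamma\Phi(K)-\gamma\Phi(A_sK)-(d+1)\sum_{i=1}^n\log|A_{-s}u_i|.$$
A change of variables gives $\Phi(A_sK)=\int h_K(u)|A_{-s}u|^{-d-1}\sigma(du)$. Therefore
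$$D_s+D_{-s}\ge-Cs^2(n+\gamma\Phi(K))\qquad\text{for }|s|\le1.$$

Since $\gamma\mathbf E\Phi(K)\le n$, Jensen's inequality shows that the Hellinger affinity $\mathbf Ee^{(D_s+D_{-s})/2}$ of the laws of $A_sK$ and $A_{-s}K$ is at least $e^{-Cs^2n}$. It follows that, for every $s>0$, the laws of $K$ and $A_sK$ have total variation distance at most $Cs\sqrt n$.

Comparing widths in the first two coordinate directions, we see that $\vartheta(P)+\vartheta(A_sP)\ge2s$ for every convex body $P$. The events $\{\vartheta(A_{js}K)<s\}$, $j=0,\dots,k-1$, are thus disjoint. Hence
$$\mathbf P\{\vartheta(K)<s\}\le\frac1k+Cks\sqrt n.$$
We may assume $s\sqrt n\le1$, and then $k=\lceil(s\sqrt n)^{-1/2}\rceil$ gives (7.1). ∎

## 8. Limit shapes

By Theorems 2.1 and 2.2, the conditional law of the shape of $Z_*$ converges to the Dirac measure at the ball, at the rate $\varepsilon_n$ up to logarithmic factors. We deduce the corresponding rate for Kendall's problem with the mean width as size functional.

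**Theorem 8.1.** *Let $\gamma=1$, and put $\alpha=\min\{(d-1)/2,\,2\}/(d+1)$. There is a constant $c_6$ such that*
$$\lim_{w\to\infty}\mathbf P\big\{w^{-\alpha}/\log w\le\vartheta(Z_*)\le w^{-\alpha}(\log w)^{c_6}\ \big|\ \Phi(Z_*)\ge w\big\}=1.$$

*Proof.* Put $n_w=w^{(d-1)/(d+1)}$, so that $w^{-\alpha}=\varepsilon_{n_w}$. Given the number of facets, the shape is independent of $\Phi$. By Theorems 2.1 and 2.2, it therefore suffices to show that $f(Z_*)\asymp n_w$ with conditional probability tending to one.

Let $n'=n$ for the zero cell and $n'=n-d$ for the typical cell. Then
$$b_n:=e^w\,\mathbf P\{f=n,\ \Phi\ge w\}=\mathbf P\{f=n\}\sum_{j<n'}\frac{w^j}{j!}.$$
Let $w$ be large. By (2.3), we have $b_n\le(Cn_w/n)^{n(d+1)/m}$ for $n\le w$, and $b_n\le2^{-n}$ for $n>w$. For $n=\lfloor cn_w\rfloor$ with a small constant $c$, we have $b_n\ge w^{-d-1}2^n$. Thus the terms with $n\le c'n_w$ or $n\ge C'n_w$ contribute a vanishing fraction of $\sum b_n$, if $c'$ is small and $C'$ is large. ∎

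Finally, let $2\le k\le d-1$. By [11], (2.2), the weighted typical $k$-face of an isotropic mosaic is distributed as the zero cell of the section process in a random $k$-dimensional subspace. That process is again isotropic. By [11], (2.1), the typical $k$-face arises from it by weighting with the reciprocal $k$-volume. Hence Theorems 2.1–2.3 and 8.1 hold for both kinds of faces, with $d$ replaced by $k$ and all quantities measured in the affine hull of the face.
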